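# Orbifold points on modular curves and Kobayashi geodesics with large trace field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Veech group of a Teichmüller curve is a non-uniform Fuchsian lattice with a modular embedding. In all known primitive examples with trace field of degree at least three, it is a triangle group. We show that this phenomenon cannot be explained by the modular embedding alone. For every $N\ge5$, turning some cusps of $X_1(N)$ into orbifold points yields infinitely many non-uniform lattices with a modular embedding. Each is its own commensurator, and both the degree of the trace field and the genus are unbounded. We determine their topological types and all their Lyapunov exponents.

## 1. Introduction

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a non-uniform lattice and let $K=\mathbb Q(\operatorname{tr}\gamma^2:\gamma\in\Gamma)$ be its invariant trace field. We say that $\Gamma$ has a *modular embedding* if $K$ is totally real and, after conjugation, the following holds. Some subgroup $\Gamma'$ of finite index lies in $\mathrm{PSL}_2(\mathcal O_K)$, and for each $\sigma\colon K\to\mathbb R$ there is a holomorphic map $\psi_\sigma\colon\mathbb H\to\mathbb H$ with
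$$\psi_\sigma(\gamma\tau)=\gamma^\sigma\psi_\sigma(\tau)\quad(\gamma\in\Gamma'),\qquad \psi_{\mathrm{id}}=\mathrm{id}.$$
The curve $\mathbb H/\Gamma'$ is then a *Kobayashi geodesic* in the Hilbert modular variety of $K$. Its *Lyapunov exponent* $\lambda_\sigma$ is its area for the metric pulled back by $\psi_\sigma$, divided by its hyperbolic area.

By Möller's theorem [Mö], every Teichmüller curve is such a geodesic. Quadratic trace fields allow a great variety of topological types. For the Prym curves in genus four, for instance, the orbifold points were counted by Torres-Teigell and Zachhuber [TZ], who deduced that the genus of $W_D(6)$ grows like $D^{3/2}$.

In degree at least three the picture is much more rigid. Each $\mathcal M_g$ contains only finitely many such Teichmüller curves [EFW], and Lee has classified the algebraically primitive ones in the hyperelliptic components [L1, L2]. The known primitive examples are the Bouw–Möller curves [BM] and two sporadic curves, and all of them are uniformised by triangle groups (see [Mc]). Triangle groups also form the only infinite supply of non-uniform lattices with a modular embedding and trace field of degree at least three that we know of in the literature [CW]. The present paper gives another one.

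Fix $N\ge5$ and a multiple $n>30$ of $\operatorname{lcm}(1,\dots,N-1)$. For a cusp $a/c$ of $X_1(N)$, let $\bar c\in\{0,\dots,N-1\}$ be the residue of $c$. Let $C_{N,n}$ be the orbifold obtained from $X_1(N)$ by

- removing the cusps with $\bar c=0$, and
- giving every other cusp the order $n/\operatorname{lcm}(\bar c,N-\bar c)$.

We call the cusps of the second kind *filled*, and write $C_{N,n}=\mathbb H/\Gamma_{N,n}$.

**Theorem 1.1.** *The groups $\Gamma_{N,n}$ have the following properties.*

1. *$\Gamma_{N,n}$ has a modular embedding, with invariant trace field $\mathbb Q(\cos 2\pi/n)$.*
2. *$\Gamma_{N,n}$ is its own commensurator in $\mathrm{PSL}_2(\mathbb R)$. It is not commensurable with a triangle group.*
3. *Different pairs $(N,n)$ give different commensurability classes.*

The embeddings of the trace field are $\sigma_j\colon\cos(2\pi/n)\mapsto\cos(2\pi j/n)$, where $1\le j<n/2$ and $\gcd(j,n)=1$. We write $\lambda_j$ for the corresponding exponent.

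**Theorem 1.2.** *If $jN<n$, then*
$$\lambda_j=\frac{n-jN}{n-N}.$$
*Otherwise $0<\lambda_j\le n/(2(n-N))$, and $\lambda_j$ is given by the finite sum in Proposition 4.1.*

Put $d_N=\tfrac12N^2\prod_{p\mid N}(1-p^{-2})$.

**Theorem 1.3.** *The Euler characteristic of $C_{N,n}$ is $-\frac{d_N}{6}\left(1-\frac Nn\right)$. Every lattice commensurable with $\Gamma_{N,n}$ has genus at least $g(X_1(N))$, which is asymptotic to $d_N/12$.*

Thus each $X_1(N)$ carries infinitely many incommensurable Kobayashi geodesics of bounded area. Moreover, a modular embedding in a Hilbert modular variety of large dimension does not force the commensurability class to contain a curve of small genus.

The orbifolds themselves are not new. Veech put hyperbolic structures on moduli spaces of flat tori with two cone points [V]. Ghazouani and Pirio [GP] identified the algebraic ones with the curves $X_1(N)$, computed their cone angles, and observed that they yield lattices. We reprove what we need from an explicit formula for the metric, because we also need that formula for the Galois conjugates. Our contribution is the modular embedding, the exponents and the commensurator. Obtaining modular embeddings from conjugate period maps is the method of Cohen and Wolfart [CW]. Reading a commensurator from a horoball packing is familiar from hyperbolic 3-manifolds [GHH].

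These results fall short of the main goal of the subject, the classification of primitive Teichmüller curves. We cannot decide whether any $\Gamma_{N,n}$ is commensurable with a Veech group. If one is, there is a Teichmüller curve of a new kind. If one is not, the modular embedding and the existence of cusps do not characterise Veech groups up to commensurability. In either case, a proof that Teichmüller curves with large trace field are triangle curves must use more than these two properties.

Section 2 collects background. We construct the period maps in Section 3, prove Theorem 1.1(1) and Theorem 1.2 in Section 4, and determine the commensurator in Section 5. The topological invariants are treated in Section 6 and listed in Table 1.

## 2. Cusps and equivariant maps

In this section we fix notation for the cusps of $X_1(N)$ and prove a uniqueness statement for modular embeddings.

### The cusps of $X_1(N)$

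Let $\Gamma_1$ be the image of $\Gamma_1(N)$ in $\mathrm{PSL}_2(\mathbb Z)$, and let $Y=\mathbb H/\Gamma_1$. As $N\ge5$, the group $\Gamma_1$ is torsion free of index $d_N$, and the cusp $a/c$ has width $w=N/\gcd(c,N)$. We attach to this cusp the number $b=c/N\in\mathbb R/\mathbb Z$, which is well defined up to sign.

Define the even periodic function
$$h(x)=\tfrac12\{x\}(1-\{x\})=\tfrac1{12}-\tfrac12B_2(\{x\}),$$
where $B_2$ is the Bernoulli polynomial. It satisfies $h(x+y)\le h(x)+h(y)$. For a filled cusp,
$$2Nw\,h(b)=\frac{\bar c(N-\bar c)}{\gcd(c,N)}=\operatorname{lcm}(\bar c,N-\bar c).\tag{1}$$
For an even function $f$ of $b$, put $\langle f\rangle=d_N^{-1}\sum_{\text{cusps}}w\,f(b)$.

**Lemma 2.1.** *If $N\nmid k$, then $\langle h(kb)\rangle=\frac1{12}$.*

*Proof.* The cosets of $\Gamma_1$ correspond to the pairs $\pm(c,d)$ of order $N$ in $(\mathbb Z/N)^2$, and a cusp of width $w$ accounts for $w$ of them. Hence $\langle h(kb)\rangle$ is the average of $h(x)$ over the points $(x,x')\in(\mathbb Q/\mathbb Z)^2$ of exact order $N/\gcd(k,N)>1$.

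By the distribution relation, the sum of $B_2(\{x\})$ over all $M$-torsion points $(x,x')$ is $1/6$, for every $M$. By Möbius inversion, its sum over the points of any exact order greater than one vanishes. ∎

We also record an elementary fact about our parameters.

**Lemma 2.2.** *We have $n\ge N^2$. The least prime $p$ not dividing $n$ satisfies $pN<n$.*

*Proof.* For $N=5$ we have $n\ge36$, and for $N=6,7$ we have $n\ge60$. For $N\ge8$ we have $n\ge\frac12(N-1)(N-2)(N-3)\ge N^2$.

It is classical that every integer $n>30$ is coprime to some composite number below $n$. Hence $p<\sqrt n\le n/N$. ∎

### Uniqueness of equivariant maps

**Lemma 2.3.** *Let $\Delta$ be a Fuchsian lattice and $\varrho\colon\Delta\to\mathrm{PSL}_2(\mathbb R)$ a homomorphism. There is at most one non-constant holomorphic $\varrho$-equivariant map $\mathbb H\to\mathbb C\setminus\mathbb R$.*

*Proof.* Suppose that $\psi\ne\psi'$ are two such maps. The function
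$$v=\log\frac{|\psi-\psi'|^2}{|\operatorname{Im}\psi\,\operatorname{Im}\psi'|}$$
is $\Delta$-invariant and subharmonic. It is not constant, since its Laplacian is at least $|d\psi/d\tau|^2/(\operatorname{Im}\psi)^2$.

Up to an additive constant, $v$ is bounded above by the hyperbolic distance between $\psi$ and $\psi'$, after reflecting both into $\mathbb H$. By the Schwarz lemma, this distance is $O(\log\log|q|^{-1})$ in a local coordinate $q$ at a cusp. Therefore $v$ extends to a subharmonic function on the compactification of $\mathbb H/\Delta$. Such a function is constant, a contradiction. ∎

In particular, the exponents $\lambda_\sigma$ depend only on the commensurability class.

## 3. Cyclic covers of elliptic curves

We now construct period maps on $Y$ and show that the first of them uniformises $C_{N,n}$.

### The eigenspaces

Let $E_\tau=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, with origin $O$ and torsion point $P=1/N$. Let $\theta$ be the odd Jacobi theta function. The elliptic function
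$$\Phi_\tau=\left(\frac{\theta(z-1/N)}{\theta(z)}\right)^N$$
has divisor $N(P)-N(O)$. It is not a proper power, because $P$ has exact order $N$.

Let $Z_\tau$ be the smooth curve given by $u^n=\Phi_\tau$, and put $\zeta=e^{2\pi i/n}$. For $j$ coprime to $n$, let $V_j\subset H^1(Z_\tau,\mathbb C)$ be the $\zeta^j$-eigenspace of $u\mapsto\zeta u$. Since $\mathbb H$ is contractible, we regard $V_j$ as independent of $\tau$.

The space $V_j$ is the first cohomology of a rank one local system on $E_\tau\setminus\{O,P\}$. Its local monodromies $\zeta^{\pm jN}$ are non-trivial, so $\dim V_j=2$. Write
$$jN/n=m+\beta,\qquad m\in\mathbb Z,\quad 0<\beta<1.$$

**Lemma 3.1.** *The space $V_j^{1,0}$ is spanned by*
$$\omega_j=\theta(z-\tfrac1N)^{\beta-1}\,\theta(z)^{-\beta}\,\theta(z-\tfrac{m+1}N)\,dz.$$
*In particular, the Hodge form has signature $(1,1)$ on $V_j$.*

*Proof.* A form $u^jf\,dz$, with $f$ an elliptic function, is holomorphic on $Z_\tau$ exactly when $\operatorname{div}f\ge m(O)-(m+1)(P)$. This condition defines a line bundle of degree one. Its only section, up to scale, is
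$$f=\theta(z)^m\,\theta(z-\tfrac{m+1}N)\big/\theta(z-\tfrac1N)^{m+1}.\qquad∎$$

The positive lines in $V_j$ form a disc $\mathbb D_j$, which we equip with the metric of curvature $-1$. The period map $\psi_j\colon\mathbb H\to\mathbb D_j$, $\tau\mapsto[\omega_j]$, is holomorphic.

An element $\gamma\in\Gamma_1$ identifies $(E_{\gamma\tau},O,P)$ with $(E_\tau,O,P)$, and so carries $\Phi_{\gamma\tau}$ to a multiple of $\Phi_\tau$. This identification lifts to the cyclic covers, uniquely up to deck transformations. We obtain a representation $\varrho_j\colon\Gamma_1\to\mathrm{PU}(V_j)$ for which $\psi_j$ is equivariant. The lifts act on integral cohomology, so $\varrho_j$ is the Galois conjugate of $\varrho_1$ under $\zeta\mapsto\zeta^j$.

### The Hodge norm

Write $y=\operatorname{Im}\tau$, and let $F_j(\tau)$ be the mean value of $|\omega_j/dz|^2$ on $E_\tau$. Then $\|\omega_j\|^2=n\,y\,F_j$. Define
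$$M_j(b)=\max\big\{h((m+1)b)-(1-\beta)h(b),\ \ h(mb)-\beta h(b)\big\}.$$
For $0<jN<n$ this simplifies to $M_j(b)=(jN/n)\,h(b)$.

**Lemma 3.2.** *The function $F_j$ is $\Gamma_1$-invariant. At the cusp $a/c$, with $y'=\operatorname{Im}\tau/|c\tau-a|^2$, we have*
$$\log F_j=4\pi M_j(b)\,y'+O(\log y')\qquad(y'\to\infty).$$

*Proof.* The function $G(z)=\log|\theta(z)|-\pi(\operatorname{Im}z)^2/y$ is the Green's function of the flat torus, which is intrinsic up to an additive constant. The three exponents in $\omega_j$ add up to zero, and the three shifts are real. Hence
$$\log|\omega_j/dz|=(\beta-1)G(z-P)-\beta G(z)+G(z-(m+1)P).\tag{2}$$
The right side depends only on $(E_\tau,O,P)$, which proves the invariance.

Choose the lattice basis $1,\tau'$ adapted to the cusp, so that $\operatorname{Im}\tau'=y'$, and write $z=x+s\tau'$. The point $P$ then has coordinate $s=b$. For $y'\ge1$, the product formula for $\theta$ gives
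$$G(z)=2\pi y'h(s)+\min\{0,\log\operatorname{dist}(z,O)\}+\mathrm{const}(\tau')+O(1).$$
Up to logarithmic singularities and a bounded error, (2) therefore equals $2\pi y'\Psi(s)$, where
$$\Psi(s)=(\beta-1)h(s-b)-\beta h(s)+h(s-(m+1)b).$$
The periodic function $\Psi$ is piecewise linear, and it can have concave corners only at $s=0$ and $s=b$. So its maximum is $\max\{\Psi(0),\Psi(b)\}=M_j(b)$.

The distinct singular points are at distance at least $1/N$ from each other, and the exponent at each of them exceeds $-1$. This gives $F_j=O(e^{4\pi M_j(b)y'})$. For the lower bound, integrate over a band of height one around a maximum of $\Psi$, with small discs around the singular points removed. This region has relative area comparable to $1/y'$. ∎

### The metric

**Proposition 3.3.** *If $0<jN<n$, then $\psi_j$ is a local biholomorphism, and the metric it pulls back is*
$$ds_j=\frac{|d\tau|}{y\,F_j(\tau)}.$$

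*Proof.* In this range $\omega_{\pm j}=u^{\pm j}dz$. The involution $z\mapsto P-z$ inverts $|u|$, so $F_{-j}=F_j$.

Fix $\tau_0$ and identify $E_\tau$ with $E_{\tau_0}$ by the real-affine map. This map preserves $O$ and $P$. It pulls $dz$ back to a multiple of $dz+t\,d\bar z$, where $t=(\tau_0-\tau)/(\tau-\bar\tau_0)$. The pullback of $u^j$, divided by $u^j$, tends uniformly to $1$ as $\tau\to\tau_0$. Consequently
$$\Big|\int_Z\omega_j(\tau)\wedge\omega_{-j}(\tau_0)\Big|=2n\,y\,|t|\,(1+o(1)).$$

Now write $[\omega_j(\tau)]=A\,\omega_j(\tau_0)+B\,\overline{\omega_{-j}(\tau_0)}$. Then $A\to1$, and the same integral has absolute value $2|B|\,n\,y\,F_j$. The two basis vectors are orthogonal and have the same Hodge norm. Hence $B/A$ is a unit disc coordinate on $\mathbb D_j$ centred at $\psi_j(\tau_0)$, just as $t$ is one on $\mathbb H$. We obtain $|B/A|=|t|F_j^{-1}(1+o(1))$, which is the claim. ∎

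**Corollary 3.4** (cf. [GP]). *The metric $ds_1$ is the complete hyperbolic metric of the orbifold $C_{N,n}$. Hence $\varrho_1(\Gamma_1)=\Gamma_{N,n}$, and $\psi_1$ is a developing map.*

*Proof.* An isolated singularity of a conformal metric of curvature $-1$ is a cone point or a cusp [H]. In the coordinate $q=e^{2\pi i\tau'/w}$, Lemma 3.2 and Proposition 3.3 give
$$ds_1=|q|^{\kappa-1}\,(\log|q|^{-1})^{O(1)}\,|dq|,\qquad \kappa=2Nw\,h(b)/n.$$
If $\bar c=0$, then $\kappa=0$ and we have a cusp. Otherwise we have a cone point of angle $2\pi\kappa$. By (1), $1/\kappa$ is the order prescribed in the definition of $C_{N,n}$. ∎

## 4. Galois conjugates

In this section we compute the exponents and prove Theorem 1.1(1). From now on $\Gamma=\Gamma_{N,n}$.

Let $U\cong\mathbb H$ be the universal cover of the orbifold $C_{N,n}$, and let $U^\circ\subset U$ be the preimage of $Y$. Then $U^\circ=\mathbb H/\ker\varrho_1$. Being a Galois conjugate of $\varrho_1$, the representation $\varrho_j$ has the same kernel. So $\psi_j$ descends to $U^\circ$.

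The map $\psi_j$ is not constant, because $\varrho_j$ has Zariski dense image. Since it is bounded, it extends to a $\Gamma$-equivariant holomorphic map $U\to\mathbb D_j$, which we still call $\psi_j$. Let $\lambda_j$ be the area of the metric it pulls back, divided by the area of $C_{N,n}$.

### The exponents

**Proposition 4.1.** *For every $j$ coprime to $n$,*
$$\lambda_j=\frac{1-12\langle M_j\rangle}{1-N/n}.$$

*Proof.* In a flat frame of $V_j$ we have $\|\omega_j\|^2=|f|^2(1-|\psi_j|^2)$, with $f$ holomorphic and nowhere zero. Hence the pulled back area form on $Y$ is
$$-\Delta\log(yF_j)\,dx\,dy=\big(y^{-2}-\Delta\log F_j\big)\,dx\,dy.$$
The first term integrates to $\pi d_N/3$.

Near a cusp, the horocyclic mean of the superharmonic function $\log(y'F_j)$ is concave in $y'$. By Lemma 3.2, its derivative therefore tends to $4\pi M_j(b)$. Green's formula now shows that the total area is
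$$\frac{\pi d_N}{3}-4\pi\sum_{\text{cusps}}w\,M_j(b)=\frac{\pi d_N}{3}\big(1-12\langle M_j\rangle\big).$$
For $j=1$, Lemma 2.1 evaluates this as $\frac{\pi d_N}3(1-N/n)$. ∎

**Corollary 4.2.** *Let $1\le j<n/2$ be coprime to $n$. If $jN<n$, then $\lambda_j=(n-jN)/(n-N)$. Otherwise $0<\lambda_j\le n/(2(n-N))$. In particular, $\lambda_j<1$ for $j\ne1$.*

*Proof.* In the first case, $12\langle M_j\rangle=jN/n$ by Lemma 2.1.

In the second case $1\le m<N/2$, so $N$ divides neither $m$ nor $m+1$. A maximum of two numbers is at least their mean, so
$$\langle M_j\rangle\ge\tfrac12\big\langle h((m+1)b)+h(mb)-h(b)\big\rangle=\tfrac1{24}.$$
Positivity holds because $\psi_j$ is not constant. The last claim follows from $n>2N$. ∎

### The trace field

*Proof of Theorem 1.1(1) and Theorem 1.2.* The invariant trace field $K$ is generated by the traces of $\operatorname{Ad}\varrho_1(\gamma)$. The lifts of $\gamma$ preserve a $\mathbb Z[\zeta]$-lattice in $V_1$, so these traces are algebraic integers in $\mathbb Q(\zeta)$. They are also real. Thus $K\subset\mathbb Q(\cos2\pi/n)$.

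Suppose that $\sigma_j$ is the identity on $K$. Then $\operatorname{Ad}\varrho_j$ and $\operatorname{Ad}\varrho_1$ have the same character, so a Möbius transformation conjugates $\varrho_j$ to $\varrho_1$. It carries $\partial\mathbb D_j$ to $\partial\mathbb D_1$, because a Zariski dense group preserves at most one circle. By Lemma 2.3, it carries $\psi_j$ to $\psi_1$. Hence $\lambda_j=1$, and Corollary 4.2 gives $j=1$. This proves $K=\mathbb Q(\cos2\pi/n)$.

The subgroup of $\Gamma$ generated by squares has traces in $\mathcal O_K$ and generates a quaternion algebra over $K$ [MR, Ch. 3]. This algebra is split, since $\Gamma$ contains parabolic elements. After conjugation, a subgroup $\Gamma'$ of finite index therefore lies in $\mathrm{PSL}_2(\mathcal O_K)$.

The representation $\gamma\mapsto\gamma^{\sigma_j}$ of $\Gamma'$ has the same adjoint character as $\varrho_j$. As above, we may thus regard $\psi_j$ as an equivariant map to the upper or the lower half-plane. Choose an element $\xi\in K$ whose conjugates have the corresponding signs. Conjugating by $\operatorname{diag}(\xi,1)$ and passing to a subgroup of finite index, we may assume that every $\psi_j$ maps to $\mathbb H$.

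This is the required modular embedding, and Corollary 4.2 gives its exponents. ∎

**Example 4.3.** For $(N,n)=(5,36)$, the values $j=1,5,7,11,13,17$ give the exponents
$$1,\quad \tfrac{11}{31},\quad \tfrac1{31},\quad \tfrac{11}{31},\quad \tfrac7{31},\quad \tfrac{13}{31}.$$

## 5. The commensurator

It remains to prove parts (2) and (3) of Theorem 1.1. We first recover the modular curve $Y$ from the commensurability class, and then show that $(Y,ds_1)$ has no hidden symmetries.

A non-uniform arithmetic Fuchsian group has invariant trace field $\mathbb Q$, so $\Gamma$ is not arithmetic. By Margulis' theorem, its commensurator $\Lambda$ contains $\Gamma$ with finite index. Moreover $\Lambda\subset\mathrm{PGL}_2(K)$, by the Skolem–Noether theorem.

### Recovering the modular curve

**Lemma 5.1.** *The group $\Lambda$ preserves $U^\circ$.*

*Proof.* Let $j$ be the least prime not dividing $n$, so that $1<j<n/N$ by Lemma 2.2. For $g\in\Lambda$, the maps $\psi_j\circ g$ and $g^{\sigma_j}\circ\psi_j$ are equivariant for the same representation of $\Gamma'\cap g^{-1}\Gamma'g$. They agree by Lemma 2.3. Hence $\Lambda$ preserves the set of critical points of $\psi_j$ on $U$.

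On $U^\circ$, the hyperbolic norm of the derivative of $\psi_j$ is $F_1/F_j$, by Proposition 3.3. This is positive. By Lemma 3.2, it tends to zero at each filled cusp. So the critical set is exactly $U\setminus U^\circ$. ∎

The lifts of the elements of $\Lambda$ to the universal cover $\mathbb H\to U^\circ$ form a Fuchsian group $\Lambda_1$. It contains $\Gamma_1$ with index $[\Lambda:\Gamma]$. It preserves both the Poincaré metric and $ds_1$, and therefore the function $F_1$.

### A horoball packing

**Proposition 5.2.** *We have $\Lambda_1=\Gamma_1$.*

*Proof.* The group $\Lambda_1$ permutes the parabolic points $\mathbb P^1(\mathbb Q)$. For $x=a/c$, put $y_x=\operatorname{Im}\tau/|c\tau-a|^2$. Near $x$, Lemma 3.2 gives
$$\log F_1=4\pi\tfrac Nn\,h(c/N)\,y_x+O(\log y_x).$$
Since $F_1$ is invariant, $\Lambda_1$ permutes the functions $h(c/N)\,y_x$. In particular it preserves the set of cusps with $N\mid c$. It also permutes the horoballs
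$$B_{a/c}=\{h(c/N)\,y_{a/c}\ge1\},\qquad N\nmid c.$$
The horoball $B_{a/c}$ has Euclidean diameter $h(c/N)/c^2$.

Let $g\in\Lambda_1$. The cusp $g\infty$ has denominator divisible by $N$. So $g=\gamma g'$, where $\gamma\in\Gamma_0(N)$ and $g'(\tau)=r\tau+r'$ with $r>0$. Let $\delta$ be the lower right entry of $\gamma$. Then $g'$ carries the family $\{B_x\}$ to the family $\{\gamma^{-1}B_x\}$, whose member at $a/c$ has diameter $h(\delta c/N)/c^2$.

For $c\ge2$, subadditivity gives
$$h(\delta c/N)/c^2\le h(\delta/N)/c<h(\delta/N),$$
and the same holds with $\delta$ replaced by $1$. In both families, the largest horoballs are therefore exactly those based at the integers.

It follows that $g'(\mathbb Z)=\mathbb Z$, so $g'$ is an integral translation. Comparing the largest diameters gives $h(\delta/N)=h(1/N)$, that is, $\delta\equiv\pm1\pmod N$. Thus $g\in\Gamma_1$. ∎

*Proof of Theorem 1.1(2) and (3).* Proposition 5.2 gives $\Lambda=\Gamma$.

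The curve $X_1(N)$ has at least four cusps. Each filled cusp has order at least two, because $\operatorname{lcm}(\bar c,N-\bar c)\le N^2/4<n$. So $\Gamma$ is not a triangle group. If it were commensurable with one, it would contain it, and a Fuchsian group containing a triangle group is a triangle group. This proves (2).

The commensurability class determines the subfield $K\subset\mathbb R$. As $4\mid n$, we have $K(i)=\mathbb Q(\zeta)$, which determines $n$. For the least prime $j$ not dividing $n$, the class also determines $\lambda_j=(n-jN)/(n-N)$, and hence $N$. ∎

## 6. Genus asymptotics

We conclude with the topological invariants of the curves $C_{N,n}$.

*Proof of Theorem 1.3.* The area of $C_{N,n}$ was computed in the proof of Proposition 4.1, and Gauss–Bonnet gives the Euler characteristic.

By Theorem 1.1(2), every lattice commensurable with $\Gamma_{N,n}$ is conjugate to a subgroup of it. Its compactified quotient therefore maps onto $X_1(N)$, and so has genus at least
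$$g(X_1(N))=1+\frac{d_N}{12}-\frac14\sum_{k\mid N}\varphi(k)\varphi(N/k),$$
where $\varphi$ is Euler's function. The sum is $O(N^{1+\varepsilon})$, while $d_N\ge3N^2/\pi^2$. ∎

In particular, $C_{N,n}$ has genus zero exactly when $N\le10$ or $N=12$. It always has $\varphi(N)/2$ cusps.

| $N$ | $n$ | genus | cusps | orders of the orbifold points | $\chi$ | $[K:\mathbb Q]$ |
|---|---|---|---|---|---|---|
| 5 | 36 | 0 | 2 | 6, 9 | $-31/18$ | 6 |
| 5 | 48 | 0 | 2 | 8, 12 | $-43/24$ | 8 |
| 5 | 60 | 0 | 2 | 10, 15 | $-11/6$ | 8 |
| 6 | 60 | 0 | 1 | 12, 15, 20 | $-9/5$ | 8 |
| 7 | 60 | 0 | 3 | 5, 6, 10 | $-53/15$ | 8 |
| 8 | 420 | 0 | 2 | 28, 60, 70, 105 | $-412/105$ | 48 |
| 9 | 840 | 0 | 3 | 42, 60, 105, 140, 140 | $-831/140$ | 96 |
| 10 | 2520 | 0 | 2 | 120, 210, 280, 315, 504, 504 | $-251/42$ | 288 |
| 11 | 2520 | 1 | 5 | 84, 90, 105, 140, 252 | $-2509/252$ | 288 |

**Table 1.** Invariants of the Kobayashi geodesics $C_{N,n}$ for small parameters.
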